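\documentclass[reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Regularity of densities of inverse subordinators]{Necessary and sufficient conditions for the regularity of densities of inverse subordinators and first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary subordinator we determine when the inverse process has densities that are bounded, infinitely differentiable or real analytic, uniformly in the level. Each property is equivalent to one explicit condition on the Laplace exponent. The conditions allow the subordinator itself to have no density at any time. The criterion for smoothness extends to all real L\'evy processes: it is necessary and sufficient for the first passage times above and below to have smooth densities, uniformly in the level. In particular, the first passage times of every symmetric L\'evy process have smooth densities, with derivative bounds that depend neither on the process nor on the level. The main tool is an inequality that controls the distribution function of a time mixture of a L\'evy process by averages of its Fourier transform, even when the inversion integral does not converge absolutely.
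\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subordinator $\sigma=(\sigma(x))_{x\ge0}$ is a L\'evy process with non-decreasing paths. Its inverse is the process of passage times $L(t)=\inf\{x>0:\sigma(x)>t\}$. The local time of a Markov process at a regular point is of this form. So is the random clock in models of subdiffusion, where the solution of a time-nonlocal equation is obtained by integrating a semigroup against the law of $L(t)$. A basic question is therefore whether $L(t)$ has a density $f(\cdot,t)$, and how regular it is. We answer it with necessary and sufficient conditions, for regularity that is uniform in the level $t$.

Without drift a density always exists, by a theorem of Meerschaert and Scheffler \cite{MS}, but their formula gives no bound on it. Doney and Rivero \cite{DR15} obtained local asymptotics under integrability conditions on the characteristic function. The most general regularity results that we know are due to Ascione, Savov and Toaldo \cite{AST}. They prove smoothness under either of two hypotheses, neither of which implies the other. The first is Kallenberg's logarithmic lower bound \cite{Ka} on the truncated second moment of the L\'evy measure. The second is that the Laplace exponent $\phi$ extends holomorphically, with controlled growth, to a sector larger than a half-plane. Both make an inversion integral absolutely convergent, and both force $\sigma(x)$ to have a density.

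The exact conditions are of a different kind. Put $\Psi(b)=\Re\phi(ib)$. We show that the densities are bounded, and then jointly continuous, if and only if
\[
\int_0^\infty e^{-x\Psi(b)}\phi'(b)\,db<\infty\qquad\text{for all }x>0 .
\]
They are infinitely differentiable if and only if
\[
\sup_{R>0}\frac1R\int_0^R|\phi(ib)|^ke^{-x\Psi(b)}\,db<\infty\qquad\text{for all }x>0,\ k\ge0,
\]
and they are analytic if and only if the corresponding exponential moment is finite. No assumption is made on the L\'evy measure. For example, if it is $\sum_{n\ge0}\delta_{2^{-n}}$, then $\sigma(x)$ never has a density, while $L(t)$ has an analytic one. On the other hand there are driftless subordinators for which $f$ is unbounded.

The second criterion does not depend on monotonicity of the paths. We prove that, for any real L\'evy process, it is equivalent to smoothness of the densities of the first passage times above and below. It holds for all symmetric processes, under the sector condition, and under the Hartman--Wintner condition \cite{HW}.

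The main difficulty is sufficiency. The inversion integral for the $k$-th derivative has integrand $\phi(ib)^ke^{ibt-x\phi(ib)}/b$. Our condition bounds the contribution of each dyadic range of $b$, but these bounds are not summable. We work instead with the jumps. We round each large jump to a nearby quantile of the L\'evy measure. The rounded process can approach the level $t$ at only a few dyadic distances. Any other distance is, with high probability, produced by the rounding error of exactly one jump, and Mecke's formula turns this into a summable weight. The idea that concentration forces arithmetic structure on the jumps goes back to Arak \cite{Ar,AZ}, but we use none of his results.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:main} states the results and compares them with the literature. The proofs are in Sections \ref{sec:p1}--\ref{sec:p3}, and Section \ref{sec:ex} contains examples.

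\section{Preliminaries}\label{sec:pre}

As in \cite{AST}, $x$ is the time variable of the underlying process and $t$ is the level. For a real L\'evy process $X$ with L\'evy measure $\mu$ we write
\[
\E e^{-ibX(x)}=e^{-x\psi(b)},\qquad \Psi=\Re\psi,\qquad P_x=\text{law of }X(x),\qquad G(x,t)=\P(X(x)\le t).
\]
The running supremum and infimum are $\overline X$ and $\underline X$. For $a\ge0$ we set $T_a^\pm=\inf\{x\ge0:\pm X(x)>a\}$.

If $X=\sigma$ is a subordinator, then $\psi(b)=\phi(ib)$, where
\[
\phi(z)=\mathfrak bz+\int_0^\infty(1-e^{-zy})\,\mu(dy),\qquad \Re z\ge0,
\]
and $G(x,t)=\P(L(t)\ge x)$. By $f(\cdot,t)$ we mean the density of the whole law of $L(t)$, including the part due to creeping. Killing at rate $q$ only multiplies $G$ by $e^{-qx}$, so we leave it out. For subordinators we always assume $\phi(\infty)=\infty$. In the excluded compound Poisson case $G(\cdot,t)$ is entire. We put
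\[
\Delta(\lambda)=\int_{(0,1/\lambda]}y^2\mu(dy),\qquad H(\lambda)=\int_0^\infty\min\{1,\lambda^2y^2\}\,\mu(dy).
\]
For $a\ge0$ and $b>0$, comparison of the integrands gives
\begin{gather}
|\phi(a+ib)-\phi(ib)|\le\phi(a),\label{eq:tilt}\\
|\phi(ib)|\le4\phi(b),\qquad \Psi(b)\le2H(b),\qquad|\Im\phi(ib)-\phi(b)|\le2H(b).\label{eq:H}
\end{gather}
By concavity, $\phi(a)\le a\phi(1)$ for $a\ge1$.

A family $(F_t)$ of $C^\infty$ functions on $(0,\infty)$ is \emph{uniformly smooth} if $\sup_t\sup_{x\in K}|F_t^{(k)}(x)|<\infty$ for every $k\ge0$ and every compact $K\subset(0,\infty)$. It is \emph{uniformly analytic} if these suprema are at most $C_K^{k+1}k!$.

The maximal function of $F$ and its value at the origin are denoted by
\[
MF(b)=\sup_{R>0}\frac1{2R}\int_{b-R}^{b+R}|F(\beta)|\,d\beta,\qquad\av F=MF(0).
\]
For a finite complex measure $W$ on $\R$, let $\widehat W(b)=\int e^{-ibu}W(du)$, let $\|W\|$ be its total variation, and let $\|W\|_{\mathrm K}=\sup_t|W((-\infty,t])|$. Unless we say otherwise, $C$ is an absolute constant that may change from line to line.

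We fix a smooth $\varphi:\R\to[0,1]$, supported in $[1/2,2]$, such that the functions $\varphi_n(u)=\varphi(2^{-n}u)$ satisfy $\sum_{n\in\Z}\varphi_n=\one_{(0,\infty)}$. For each $N\ge1$ we also fix a smooth $\chi_N:\R\to[0,1]$, supported in $(1,3)$ and equal to $1$ on $[3/2,5/2]$, with
\begin{equation}\label{eq:cut}
|\chi_N^{(j)}|\le(CN)^j,\qquad0\le j\le N.
\end{equation}
One obtains it by convolving an indicator with $N$ mollifiers of width of order $1/N$; see \cite[Section 1.4]{Ho}.

\begin{lem}\label{lem:F}
Let $W$ be a finite complex measure on $\R$, and let $r>0$.
\begin{enumerate}
\item $\langle|\widehat W|^2\rangle\le7\|W\|\,\|W\|_{\mathrm K}$.
\item $\left|\int e^{-ibu}\varphi_n(u-v)\,W(du)\right|\le C\,M\widehat W(b)$ for all $n,v,b$.
\item If $W\ge0$, then $W([v,v+r])\le Cr\int_{-1/r}^{1/r}|\widehat W(b)|\,db$ for all $v$.
\item If $W\ge0$, then $\int_0^\infty re^{-br}|\widehat W(b)|^2db\le C\,(W\otimes W)\{(u,v):|u-v|<r\}$.
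\end{enumerate}
\end{lem}
\begin{proof}
Put $k(u)=(\sin(u/2)/(u/2))^2$, so that $k\ge0.9$ on $[-1,1]$. We have
\[
\int|\widehat W(b)|^2k(b/R)\,db=2\pi R\iint(1-R|u-v|)^+\,W(du)\overline{W}(dv).
\]
Integration by parts bounds the integral in $u$ by $2\|W\|_{\mathrm K}$, which gives (1).

The integral in (2) is at most $\int2^n|\widehat\varphi(2^n\beta)|\,|\widehat W(b-\beta)|\,d\beta$. Now use $|\widehat\varphi(\beta)|\le C(1+|\beta|)^{-2}$, a function which is a finite mixture of normalized indicators of centred intervals.

Item (3) is Esseen's inequality. It follows from $\int k((u-v)/r)W(du)=r\int(1-r|b|)^+e^{ibv}\widehat W(b)\,db$.

The left side of (4) equals $\iint r^2(r^2+(u-v)^2)^{-1}W(du)W(dv)$. With $w_j=W([jr,(j+1)r))$, this is at most $C\sum_{j,l}w_jw_l(1+|j-l|)^{-2}\le C\sum_jw_j^2$.
\end{proof}

\begin{lem}\label{lem:psi}
Let $X$ be a real L\'evy process with Gaussian coefficient $\gamma^2$, and let $A\ge1$, $r>0$.
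\begin{enumerate}
\item If $\Psi\le A$ on $[0,1/r]$, then $\gamma^2/r^2+\int\min\{1,y^2/r^2\}\mu(dy)\le7A$.
\item Let $S$ be obtained from $X$ by removing the jumps of modulus larger than $r$. If $|\psi|\le A$ on $[0,1/r]$, then $\E|S(x)|\le50Ar$ for $x\le3$.
\item If $\max_{[0,1/r]}|\psi|=A$, then $r\int_{-1/r}^{1/r}|1+\psi(b)|^{-1}db\le18A^{-1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), average $\Psi$ over $[0,1/r]$ and use
\begin{equation}\label{eq:sinc}
1-\frac{\sin u}u\ge\frac17\min\{1,u^2\}.
\end{equation}

For (2), let $\beta x$ and $vx$ be the mean and variance of $S(x)$. By (1), $v\le7Ar^2$ and
\[
|\psi(1/r)-i\beta/r|\le v/(2r^2)+2\mu(\{|y|>r\})\le14A.
\]
Hence $|\beta|\le15Ar$ and $\E|S(x)|\le45Ar+\sqrt{21A}\,r$.

For (3), recall that $|\psi|^{1/2}$ is even, continuous and subadditive \cite[Section 7]{BF}. Let $B_\lambda=\{|b|\le1/r:|\psi(b)|\le\lambda\}$. For each integer $0\le j\le\frac13\sqrt{A/\lambda}$ choose $b_j\in[0,1/r]$ with $|\psi(b_j)|^{1/2}=3j\sqrt\lambda$. The sets $b_j+B_\lambda$ are disjoint and lie in $[-1/r,2/r]$, so $r|B_\lambda|\le9\sqrt{\lambda/A}$. Since $|1+\psi|\ge\max\{1,|\psi|\}$, the quantity in (3) is at most $\int_1^\infty r|B_\lambda|\lambda^{-2}d\lambda\le18A^{-1/2}$.
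\end{proof}

We use two classical facts. The first is Mecke's formula \cite[Theorem 4.1]{LP}: for a Poisson process $\mathcal P$ with intensity $\Pi$,
\[
\E\sum_{p\in\mathcal P}F(p,\mathcal P)=\int\E F(p,\mathcal P+\delta_p)\,\Pi(dp).
\]
The second is the Wiener--Hopf factorization \cite[Section 45]{Sa}. If $\mathbf e_q$ is an independent exponential time of rate $q$, then the law of $X(\mathbf e_q)$ is the convolution of the laws of $\overline X(\mathbf e_q)$ and $\underline X(\mathbf e_q)$, and
\begin{equation}\label{eq:Spitzer}
\E e^{-\beta\overline X(\mathbf e_q)}=\exp\int_0^\infty\left(\E e^{-\beta X(\ell)^+}-1\right)e^{-q\ell}\,\frac{d\ell}\ell,\qquad\beta\ge0.
\end{equation}

\section{Main results concerning densities and their derivatives}\label{sec:main}

\subsection{Boundedness and continuity}\label{sub:1}
The first condition is
\begin{equation}\label{C0}\tag{$\mathbb C_0$}
I(x):=\int_0^\infty e^{-x\Psi(b)}\phi'(b)\,db<\infty\qquad\text{for all }x>0.
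\end{equation}

\begin{thm}\label{thm:0}
For a subordinator the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{C0} holds.
\item[(ii)] There is a continuous function $f$ on $(0,\infty)\times[0,\infty)$ such that $f(\cdot,t)$ is a density of $L(t)$ for every $t>0$.
\item[(iii)] For some $T>0$ the variables $L(t)$, $0<t\le T$, have densities that are bounded on compact subsets of $(0,\infty)$, uniformly in $t$.
\end{enumerate}
In this case
\begin{equation}\label{eq:two}
C^{-1}I(2x)\le\sup_{t>0}f(x,t)\le\tfrac54I(x),\qquad x>0.
\end{equation}
\end{thm}

\subsection{Smoothness and analyticity}\label{sub:2}
The next two conditions make sense for any real L\'evy process:
\begin{gather}
\av{|\psi|^ke^{-x\Psi}}<\infty\qquad\text{for all }x>0\text{ and all integers }k\ge0,\label{Ci}\tag{$\mathbb C_\infty$}\\
\av{e^{\varepsilon|\psi|-x\Psi}}<\infty\qquad\text{for some }\varepsilon>0\text{ and some }x>0.\label{Cw}\tag{$\mathbb C_\omega$}
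\end{gather}

\begin{thm}\label{thm:1}
For a subordinator the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{Ci} holds.
\item[(ii)] The variables $L(t)$, $t>0$, have a uniformly smooth family of densities.
\item[(iii)] For some $T>0$ the variables $L(t)$, $0<t\le T$, have a uniformly smooth family of densities.
\end{enumerate}
In this case every $\partial_x^kf$ is jointly continuous. The same equivalence holds with \eqref{Cw} in place of \eqref{Ci} and ``analytic'' in place of ``smooth''.
\end{thm}

Sufficiency comes from the following estimate. Its constant does not depend on the process.

\begin{thm}\label{thm:ineq}
Let $X$ be a real L\'evy process, let $x>0$, $k\ge1$ and $N=11(k+2)$. Suppose that
\[
\Lambda_N(x):=\av{(N+x|\psi|)^Ne^{-x\Psi}}^{1/N}<\infty .
\]
Then for every $t\in\R$ the function $G(\cdot,t)$ is of class $C^k$ on $(3x/2,5x/2)$, and on this interval
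\[
x^k|\partial_s^kG(s,t)|\le(C\Lambda_N(x))^{k+1}.
\]
\end{thm}

The conditions can often be read off the L\'evy measure. Put
\[
\mathcal K(\lambda)=\lambda^2\Delta(\lambda)+\sum_{n\ge0,\ 2^n\le\lambda}\min\{1,\mu((2^{-n},2^{1-n}])\},
\]
and note that $\mathcal K\le H$.

\begin{coro}\label{cor:size}
For a subordinator the following hold, with asymptotic relations taken as $\lambda\to\infty$.
\begin{enumerate}
\item[(i)] \eqref{C0} implies $\log\phi=o(H)$, and \eqref{Cw} implies $\phi=O(H)$.
\item[(ii)] $\log\phi=o(\mathcal K)$ implies \eqref{Ci}, and $\phi=O(\mathcal K)$ implies \eqref{Cw}.
\item[(iii)] If $\mu$ has a non-increasing density, then \eqref{C0} and \eqref{Ci} are both equivalent to $\log\phi=o(H)$, and \eqref{Cw} is equivalent to $\phi=O(H)$.
\end{enumerate}
\end{coro}

\subsection{First passage times of real L\'evy processes}\label{sub:3}

\begin{thm}\label{thm:Levy}
For a real L\'evy process the following are equivalent.
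\begin{enumerate}
\item[(i)] Condition \eqref{Ci} holds.
\item[(ii)] The family $x\mapsto\P(X(x)\le t)$, $t\in\R$, is uniformly smooth.
\item[(iii)] The families $x\mapsto\P(T_a^+>x)$ and $x\mapsto\P(T_a^->x)$, $a\ge0$, are uniformly smooth.
\end{enumerate}
Moreover, the family in (ii) is uniformly analytic if and only if \eqref{Cw} holds.
\end{thm}

Since $|\psi(b)|=O(b^2)$ at infinity, the Hartman--Wintner condition $\Psi(b)/\log b\to\infty$ implies \eqref{Ci}. Under the sector condition, and so for every symmetric process, the bounds are universal.

\begin{coro}\label{cor:sector}
Suppose that $|\Im\psi|\le\kappa\Psi$. Then for all $k\ge1$, $x>0$, $t\in\R$ and $a\ge0$,
\[
x^k\left|\partial_x^k\P(X(x)\le t)\right|\le(C(1+\kappa))^{k+1}k!,\qquad x^k\left|\partial_x^k\P(T_a^\pm>x)\right|\le C(k,\kappa).
\]
\end{coro}

\subsection{Discussion and comparison with earlier work}
Theorem 3.1 of \cite{AST} gives smoothness for all $x>0$ when $\lambda^2\Delta(\lambda)/\log\lambda\to\infty$. Since $\phi(\lambda)=O(\lambda)$, this is a special case of the hypothesis of Corollary \ref{cor:size}(ii). That theorem also gives derivatives in $t$. We make no claim about those, because under our conditions $\sigma(x)$ may have no density. Smoothness of the transition density in space is a separate question, for which see Knopova and Schilling \cite{KS}.

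Our criteria describe regularity that stays uniform as $t\downarrow0$. Theorems \ref{thm:0} and \ref{thm:1} show that it then holds uniformly at all levels. Regularity at each fixed $t>0$ is a weaker property, and we do not characterize it. In particular, the series expansions in \cite[Section 3.2]{AST} are not contained in our results; see Section \ref{sec:ex}.

Regularity of $x\mapsto P_x$ in operator norms is a classical subject; see Pazy \cite{Pa} and, for subordinators, Carasso and Kato \cite{CK}. It requires $|\psi|e^{-x\Psi}$ to be bounded pointwise. Section \ref{sec:ex} shows that this is not necessary for the regularity of $L(t)$.

For symmetric laws, bounds like the first one in Corollary \ref{cor:sector} belong to the theory of Arak and Zaitsev \cite{Ar,AZ}, and we claim no novelty for that special case. For first passage times, Kwa\'snicki, Ma\l ecki and Ryznar \cite{KMR} estimated derivatives for a class of subordinate Brownian motions. Doney and Rivero \cite{DR13} obtained local asymptotics in stable domains of attraction. We know of no earlier necessary and sufficient condition for smoothness. The Poisson representation in Section \ref{sec:p3} is that of the faces of the concave majorant \cite{PU}. It was used to prove regularity for stable processes in \cite{GKM}.

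\section{Proof of the result in Subsection \ref{sub:1}}\label{sec:p1}

\begin{proof}[Proof of Theorem \ref{thm:0}]
Assume (i). We have
\[
\one_{(t-y,t]}(u)\le\frac54\,\frac{y^2}{y^2+(u-t+y/2)^2}=\frac54\int_0^\infty ye^{-by}\cos(b(u-t+y/2))\,db,
\]
and therefore
\begin{equation}\label{eq:conc}
P_x((t-y,t])\le\frac54\int_0^\infty ye^{-by}e^{-x\Psi(b)}\,db .
\end{equation}
If $\mathfrak b>0$, then $e^{-x\Psi}$ is integrable, so $\sigma(x)$ has a jointly continuous density $g(x,t)\le\pi^{-1}\int_0^\infty e^{-x\Psi}$. If $\mathfrak b=0$, then $\mu$ is infinite and $\sigma(x)$ has no atoms \cite[Theorem 27.4]{Sa}. In both cases $G$ is jointly continuous on $(0,\infty)\times\R$. Define
\[
f(x,t)=\mathfrak b\,g(x,t)+\int_0^\infty P_x((t-y,t])\,\mu(dy),
\]
omitting the first term if $\mathfrak b=0$. As $\phi'(b)=\mathfrak b+\int ye^{-by}\mu(dy)$, inequality \eqref{eq:conc} gives $f\le\frac54I(x)$. By dominated convergence it also gives the continuity of $f$. The Laplace transforms in $t$ of $f$ and $G$ are $z^{-1}\phi(z)e^{-x\phi(z)}$ and $z^{-1}e^{-x\phi(z)}$. Hence $G(x,t)-G(x',t)=\int_x^{x'}f(s,t)\,ds$ for all $t\ge0$ and $0<x<x'$. Since $0<L(t)<\infty$ almost surely for $t>0$, this proves (ii) and the upper bound in \eqref{eq:two}. Clearly (ii) implies (iii).

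For the remaining claims, fix $x>0$ and $T\in(0,\infty]$, and let $m$ be the restriction of $P_x$ to $[0,T]$. Put
\[
K=\liminf_{h\downarrow0}\frac1h\int\big(G(x,t)-G(x+h,t)\big)\,m(dt).
\]
By independence of the increments, $G(x,t)-G(x+h,t)=\E\,P_x((t-\sigma(h),t])$. Let $0\le m'\le m$ and $y>0$. By symmetry and Lemma \ref{lem:F}(4),
\[
\int P_x((t-y,t])\,m(dt)\ge\tfrac12(m'\otimes m')\{|u-v|<y\}\ge C^{-1}\int_0^\infty ye^{-by}|\widehat{m'}(b)|^2db .
\]
Take $y=\sigma(h)$, use $\E[\sigma(h)e^{-b\sigma(h)}]=h\phi'(b)e^{-h\phi(b)}$, and let $h\downarrow0$. We obtain
\begin{equation}\label{eq:energy}
\int_0^\infty|\widehat{m'}(b)|^2\phi'(b)\,db\le CK .
\end{equation}
Under (i), take $T=\infty$ and $m'=m$. By bounded convergence $K\le\sup_tf(x,t)$, so \eqref{eq:energy} is the lower bound in \eqref{eq:two}.

Finally assume (iii), with $T\le1$, and let $x\le T/(4\phi(1))$. Then $K<\infty$. For $j\ge1$ set
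\[
B_j=\{b>0:j-1\le x\Psi(b)<j\},\qquad a=4j/T,\qquad m'(dt)=e^{-at}m(dt).
\]
On $B_j$, \eqref{eq:tilt} gives $x\Re\phi(a+ib)\le j+xa\phi(1)\le2j$. Hence
\[
|\widehat{m'}(b)|\ge|e^{-x\phi(a+ib)}|-e^{-aT}\ge\tfrac12e^{-2j},\qquad b\in B_j.
\]
By \eqref{eq:energy}, $\int_{B_j}\phi'\le CKe^{4j}$, and so $I(5x)\le CK\sum_je^{4j-5(j-1)}<\infty$. Since $x$ can be arbitrarily small and $I$ is non-increasing, (i) follows.
\end{proof}

\section{Proofs of the results in Subsection \ref{sub:2}}\label{sec:p2}

\subsection{Approximating a half-line by few smooth bumps}
The next lemma is the core of the paper. What matters is that its bounds are polynomial in $A$, however many scales the measure $\nu$ occupies.

\begin{lem}\label{lem:core}
Let $A\ge2$ be an integer, let $r\ge0$ and $t\in\R$, and let $\nu$ be a measure on $\R$ of mass at most $7A$. There are disjoint sets $\mathcal N,\mathcal N'\subset\Z$ and Borel sets $E_n\subset\R$, with
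\[
\#\mathcal N\le CA^5,\qquad\sum_{n\in\Z}\nu(E_n)\le CA^2,
\]
that have the following property. Let $0<x\le3$, and let $(y_i)$ be the points of a Poisson process with intensity $x\nu$. Let $S$ be independent of them, with $\E|S|\le50Ar$. Put $Y=S+\sum_iy_i-t$ and $J_n=\#\{i:y_i\in E_n\}$. Then
\begin{equation}\label{eq:core}
\E\Big|\one_{\{Y>0\}}-\sum_{n\in\mathcal N}\varphi_n(Y)-\sum_{n\in\mathcal N'}J_n\varphi_n(Y)\Big|\le\frac CA+\P(0<Y\le r).
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: rounding.} Using the quantiles of $\nu$, choose a non-empty set $Q=\{c_1,\dots,c_m\}$, with $m\le7A^2+1$, such that each component of $\R\setminus Q$ has $\nu$-measure at most $1/A$. Let $c(y)$ be the point of $Q$ nearest to $y$, the smaller one in case of a tie, and put $d(y)=|y-c(y)|$.

If $|y-u|<d(y)$, then $y$ and $u$ lie in the same component of $\R\setminus Q$. Hence
\[
\nu\{y:|y-u|<d(y)\}\le1/A\qquad\text{for every }u\in\R.
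\]
By Mecke's formula,
\[
\P\big(|Y|<d(y_i)\text{ for some }i\big)\le x\int\P(|Y+y|<d(y))\,\nu(dy)\le3/A .
\]
Let $\Omega$ be the event that there are at most $A^2$ points, that $|S|\le A^2r$, and that $d(y_i)\le|Y|$ for all $i$. The last estimate and Markov's inequality give $\P(\Omega^c)\le C/A$.

\emph{Step 2: the rounded sums occupy few scales.} Let
\[
V=\Big\{\sum_{j=1}^mk_jc_j-t:\ k_j\in\Z,\ k_j\ge0,\ \sum_jk_j\le A^2\Big\}.
\]
Suppose that $v_1,\dots,v_s\in V$ are positive and $v_{l+1}\ge2v_l$ for all $l$. Then their $2^s$ subset sums are distinct. Each subset sum has the form $\sum_jk_jc_j-k_0t$ with integers $0\le k_0,\dots,k_m\le sA^2$. Therefore $2^s\le(1+sA^2)^{m+1}$, which forces $s\le CA^3$. Considering each residue class of $n$ modulo $5$ separately, we see that $V$ meets $[2^{n-2},2^{n+2}]$ for at most $CA^3$ integers $n$.

\emph{Step 3: choice of the sets.} Put
\[
E_n=\{y:2^{n-3}A^{-2}\le d(y)\le2^{n+1}\}.
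\]
Each $y$ belongs to at most $2\log_2A+5$ of these sets, so $\sum_n\nu(E_n)\le CA^2$. Let $\mathcal Z=\{n:2^{n+1}>r\}$. Let $\mathcal N$ consist of those $n\in\mathcal Z$ for which at least one of the following holds:
\[
2^{n-3}<A^2r,\qquad\nu(E_n)>A^{-3},\qquad V\cap[2^{n-2},2^{n+2}]\ne\emptyset .
\]
These alternatives account for at most $CA$, $CA^5$ and $CA^3$ integers respectively. Set $\mathcal N'=\mathcal Z\setminus\mathcal N$.

\emph{Step 4: the error.} We claim that $J_n\ge1$ on $\Omega\cap\{\varphi_n(Y)\ne0\}$ for every $n\in\mathcal N'$. On this event $2^{n-1}\le Y\le2^{n+1}$, so $d(y_i)\le2^{n+1}$ for all $i$. If $J_n=0$, it follows that $d(y_i)<2^{n-3}A^{-2}$ for all $i$. The point $v=\sum_ic(y_i)-t$ of $V$ then satisfies
\[
|v-Y|\le|S|+\sum_id(y_i)\le2^{n-3}+2^{n-3}.
\]
Thus $v\in[2^{n-2},2^{n+2}]$, contrary to $n\notin\mathcal N$. The claim gives
\[
\Big|\sum_{n\in\mathcal N'}(1-J_n)\varphi_n(Y)\Big|\le\one_{\Omega^c}+\sum_{n\in\mathcal N'}(J_n-1)^+ .
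\]
Since $\E(J_n-1)^+\le\frac12(x\nu(E_n))^2$, the right side has expectation at most
\[
C/A+CA^{-3}\sum_n\nu(E_n)\le C/A.
\]
Finally, $\one_{\{Y>0\}}-\sum_{n\in\mathcal Z}\varphi_n(Y)$ lies in $[0,1]$ and vanishes unless $0<Y\le r$.
\end{proof}

\begin{prop}\label{prop:key}
Let $X$ be a real L\'evy process and let $w:[0,3]\to\mathbb C$ be measurable, with $|w|\le2$. Put
\[
F_j(b)=\int_0^3x^jw(x)e^{-x\psi(b)}dx\quad(j=0,1),\qquad\eta=MF_0+MF_1 .
\]
Then, for all $b,t\in\R$,
\[
\Big|\int_0^3w(x)\,\E\big[e^{-ibX(x)};X(x)>t\big]\,dx\Big|\le C\eta(b)^{1/11}.
\]
Also $|\int w|\le\eta(0)$ and $\sup_t|\int w(x)G(x,t)\,dx|\le C\eta(0)^{1/11}$.
\end{prop}
\begin{proof}
Fix an integer $A\ge2$. If $\sup|\psi|>A$, choose $r>0$ with $\max_{[0,1/r]}|\psi|=A$. The measure $\int_0^\infty e^{-x}P_x\,dx$ has Fourier transform $1/(1+\psi)$. So Lemmas \ref{lem:F}(3) and \ref{lem:psi}(3) give
\begin{equation}\label{eq:occ}
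\int_0^3\P(0<X(x)-t\le r)\,dx\le CA^{-1/2}.
\end{equation}
If $\sup|\psi|\le A$, then $X$ is compound Poisson with rate at most $7A$. We then take $r=0$, and \eqref{eq:occ} is trivial.

Let $\nu$ be the restriction of $\mu$ to $\{|y|>r\}$. By Lemma \ref{lem:psi}, Lemma \ref{lem:core} applies to $Y=X(x)-t$ for every $x\in(0,3]$, with sets that do not depend on $x$. The function $F_j$ is the Fourier transform of $\int x^jw(x)P_x\,dx$. Hence, by Lemma \ref{lem:F}(2),
\begin{equation}\label{eq:bump}
\Big|\int x^jw(x)\,\E\big[e^{-ibX(x)}\varphi_n(X(x)-v)\big]dx\Big|\le C\eta(b)\qquad(j=0,1;\ n\in\Z;\ v\in\R).
\end{equation}
Mecke's formula gives
\[
\E\big[e^{-ibX(x)}J_n\varphi_n(Y)\big]=x\int_{E_n}e^{-iby}\,\E\big[e^{-ibX(x)}\varphi_n(X(x)+y-t)\big]\,\nu(dy).
\]
Now replace $\one_{\{Y>0\}}$ by the approximation in \eqref{eq:core}. Use \eqref{eq:bump} with $j=0$ for $n\in\mathcal N$ and with $j=1$ for $n\in\mathcal N'$. The integral to be estimated is then at most
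\[
CA^{-1/2}+C\eta(b)\Big(\#\mathcal N+\sum_n\nu(E_n)\Big)\le C\big(A^{-1/2}+A^5\eta(b)\big).
\]
Since $\eta\le C$, we may take $A$ of order $\eta(b)^{-2/11}$, or let $A\to\infty$ if $\eta(b)=0$. This proves the first claim. By continuity of $F_0$, $|\int w|=|F_0(0)|\le\eta(0)$. The last claim follows from the first two.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}
By a linear change of time we may assume $x=1$. Write $\Lambda=\Lambda_N(1)$, and apply Proposition \ref{prop:key} to $w(s)=\chi_N(s)e^{i\tau s}$. Integrating by parts $N$ times and using \eqref{eq:cut}, we get
\[
|F_j|\le C|\tau|^{-N}(CN+|\psi|)^Ne^{-\Psi},\qquad j=0,1.
\]
Thus $\eta(0)\le C(C\Lambda/|\tau|)^N$. As $N=11(k+2)$, it follows that
\begin{equation}\label{eq:decay}
\sup_t\Big|\int\chi_N(s)G(s,t)e^{i\tau s}ds\Big|\le C\min\{1,(C\Lambda/|\tau|)^{k+2}\}.
\end{equation}
The integral over $\tau$ of the right side, multiplied by $|\tau|^k$, is at most $(C\Lambda)^{k+1}$. So the theorem follows once we know that Fourier inversion for $\chi_NG(\cdot,t)$ holds at every point. It holds for the continuous functions $s\mapsto h^{-1}\int_t^{t+h}\chi_N(s)G(s,u)\,du$, which also satisfy \eqref{eq:decay}. Let $h\downarrow0$, and use right-continuity of $G(s,\cdot)$ and dominated convergence.\qed

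\subsection{Necessity of the conditions}

\begin{lem}\label{lem:nec}
Let $0<x_0\le1/3$, and assume one of the following:
\begin{enumerate}
\item[(a)] $X$ is a real L\'evy process and $\mathcal T=\R$;
\item[(b)] $X$ is a subordinator and $\mathcal T=(0,T]$, where $12x_0\phi(1)\le T\le1$.
\end{enumerate}
There is a constant $C_1\ge1$, depending only on $x_0$, with the following property. Let $1\le N\le D$. Suppose that, for each $t\in\mathcal T$, $G(\cdot,t)$ agrees almost everywhere on $[x_0,3x_0]$ with a $C^N$ function whose $j$-th derivative is bounded by $D^j$ for $0\le j\le N$. Then
\begin{equation}\label{eq:nec}
\av{e^{-6x_0\Psi}\one_{\{\lambda\le|\Im\psi|<2\lambda\}}}\le C_1\lambda\,(C_1D/\lambda)^{N/2}\qquad\text{for all }\lambda\ge e^2C_1D .
\end{equation}
\end{lem}
\begin{proof}
Put $\delta=(C_1D/\lambda)^N\le e^{-2}$. For an integer $\tau$ with $|\tau|\ge\lambda/2$, let
\[
W=\int\chi_N(x/x_0)e^{i\tau x}P_x\,dx .
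\]
Then $\|W\|\le1$. If $C_1$ is large enough, $N$ integrations by parts give $|W((-\infty,t])|\le\delta$ for $t\in\mathcal T$.

In case (a), set $W_*=W$ and $\psi_*=\psi$. In case (b), set
\[
a=T^{-1}\log(1/\delta)\ge1,\qquad W_*(dt)=e^{-at}W(dt),\qquad\psi_*(b)=\phi(a+ib).
\]
We claim that in both cases
\begin{equation}\label{eq:star}
\|W_*\|\le1,\qquad\|W_*\|_{\mathrm K}\le2\delta,\qquad|\psi_*-\psi|\le\min\Big\{\frac{\log(1/\delta)}{12x_0},\frac\lambda2\Big\}.
\end{equation}
Only (b) needs proof. For $t\le T$, integration by parts expresses $W_*([0,t])$ as an average of the values $W([0,s])$, $s\le t$. The total variation of $W_*$ on $(T,\infty)$ is at most $e^{-aT}=\delta$. This gives the second bound. By \eqref{eq:tilt}, $|\psi_*-\psi|\le a\phi(1)\le\log(1/\delta)/(12x_0)$. Finally, $\log(1/\delta)\le D\log(\lambda/(C_1D))\le\lambda/C_1$, so the third bound holds if $6x_0C_1\ge1$.

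We have $\widehat W_*(b)=\int\chi_N(x/x_0)e^{-x(\psi_*(b)-i\tau)}dx$. If $|\Im\psi_*(b)-\tau|\le1$, then, because $3x_0\le1$, taking the real part gives
\[
|\widehat W_*(b)|^2\ge(x_0/2)^2e^{-6x_0\Re\psi_*(b)}\ge(x_0/2)^2\delta^{1/2}e^{-6x_0\Psi(b)} .
\]
By Lemma \ref{lem:F}(1) and \eqref{eq:star},
\[
\av{e^{-6x_0\Psi}\one_{\{|\Im\psi_*-\tau|\le1\}}}\le Cx_0^{-2}\delta^{1/2}.
\]
If $\lambda\le|\Im\psi(b)|<2\lambda$, then $\lambda/2\le|\Im\psi_*(b)|\le5\lambda/2$. So $\Im\psi_*(b)$ is within distance $1$ of an integer $\tau$ with $\lambda/2\le|\tau|\le4\lambda$. Summing over these $\tau$ and enlarging $C_1$ proves \eqref{eq:nec}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sub:pf1}
Under \eqref{Ci}, each $\Lambda_N$ is locally bounded on $(0,\infty)$. By Theorem \ref{thm:ineq} the family $G(\cdot,t)$, $t\in\R$, is uniformly smooth, and hence so is $f=-\partial_xG$.

Suppose \eqref{Cw} holds, say $K=\av{e^{\varepsilon|\psi|-x_1\Psi}}<\infty$. Given $x>0$, put $\theta=\min\{1,x/x_1\}$. By Jensen's inequality, $\av{e^{\theta\varepsilon|\psi|-x\Psi}}\le K^\theta\le K$. Moreover
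\[
(N+x|\psi|)^N\le\big(N\max\{1,x/(\theta\varepsilon)\}\big)^Ne^{\theta\varepsilon|\psi|}.
\]
Thus $\Lambda_N(x)\le BN$, where $B$ is locally bounded in $x$ and does not depend on $N$. Since $(11(k+2))^{k+1}\le C^{k+1}k!$, Theorem \ref{thm:ineq} gives uniform analyticity. So (i) implies (ii) in both versions, and (ii) trivially implies (iii).

Assume the smooth version of (iii), with $T\le1$. For every small $x_0$ and every $N$, Lemma \ref{lem:nec}(b) applies with some finite $D$. Take $N=2k+4$, multiply \eqref{eq:nec} by $(2\lambda)^k$, and sum over $\lambda=2^je^2C_1D$, $j\ge0$. This yields $\av{|\Im\psi|^ke^{-6x_0\Psi}}<\infty$. Since $\Psi^ke^{-6x_0\Psi}$ is bounded and $x_0$ is arbitrarily small, \eqref{Ci} follows.

In the analytic version, fix a small $x_0$. There is $B\ge1$ such that Lemma \ref{lem:nec}(b) applies for every $N$ with $D=BN$. For large $\lambda$ take $N=\lfloor\lambda/(e^2C_1B)\rfloor$. The right side of \eqref{eq:nec} is then at most $C_1\lambda e^{-N}$, which decays exponentially in $\lambda$. Summing over dyadic $\lambda$ gives $\av{e^{\varepsilon|\Im\psi|-6x_0\Psi}}<\infty$ for small $\varepsilon>0$. As $|\psi|\le|\Im\psi|+\Psi$, \eqref{Cw} follows.

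Finally, under (ii) the function $f$ is jointly continuous by Theorem \ref{thm:0}. Each $\partial_x^kf$ is a locally uniform limit of difference quotients of $f$, so it is jointly continuous too.\qed

\subsection{Proof of Corollary \ref{cor:size}}
(i) By \eqref{eq:H} and the monotonicity of $H$, $I(x)\ge e^{-2xH(\lambda)}\phi(\lambda)$. If this is bounded in $\lambda$ for every $x$, then $\log\phi=o(H)$, because $\phi(\infty)=\infty$.

For $b\in[\lambda/2,\lambda]$, \eqref{eq:H} gives $|\psi(b)|\ge\frac12\phi(\lambda)-2H(\lambda)$ and $\Psi(b)\le2H(\lambda)$. So \eqref{Cw} implies that $\frac\varepsilon2\phi-2(\varepsilon+x)H$ is bounded above, whence $\phi=O(H)$.

(ii) We use a Riesz product. Let $x\le1$ and $\lambda\ge1$. Let $\mu_n$ be the restriction of $\mu$ to $(2^{-n},2^{1-n}]$, scaled down if necessary so that its mass $m_n$ is the $n$-th summand in $\mathcal K$. Let $\Sigma=\sum_{2^n\le\lambda}m_n$. Among the indices in this sum, choose a residue class $\mathcal I$ modulo $3$ that carries at least $\Sigma/3$. Since $e^{-u}\le1-u/4$ on $[0,2]$,
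\[
e^{-x\Psi(b)}\le\prod_{n\in\mathcal I}\Big(1-\frac{xm_n}4+\frac x4\int\cos(by)\,\mu_n(dy)\Big).
\]
Every non-constant term in the expanded product has frequencies of modulus at least $5/(7\lambda)$. Integrate against $k(b/(2\lambda))$, with $k$ as in the proof of Lemma \ref{lem:F}. The Fourier transform of this kernel vanishes outside $[-1/(2\lambda),1/(2\lambda)]$, so only the constant term survives. Hence $\lambda^{-1}\int_0^\lambda e^{-x\Psi}\le Ce^{-x\Sigma/12}$.

On $[\lambda/2,\lambda]$ we also have $\Psi\ge\lambda^2\Delta(\lambda)/12$ and $|\psi|\le4\phi(\lambda)$. In particular
\[
\frac1\lambda\int_{\lambda/2}^\lambda e^{-2x\Psi(b)}db\le Ce^{-x\mathcal K(\lambda)/12}.
\]
Both claims follow, because $\av F\le2\sup_{\lambda>0}\lambda^{-1}\int_{\lambda/2}^\lambda F$ for even $F\ge0$.

(iii) A non-increasing density is a mixture of indicators of intervals $(0,v)$, so \eqref{eq:sinc} gives $\Psi\ge H/7$. As $|\psi(b)|\le4\phi(b)$ for $b>0$, the relations $\log\phi=o(H)$ and $\phi=O(H)$ imply \eqref{Ci} and \eqref{Cw} respectively. By Theorems \ref{thm:0} and \ref{thm:1}, \eqref{Ci} implies \eqref{C0}. The converses are in (i).\qed

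\section{Proofs of the results in Subsection \ref{sub:3}}\label{sec:p3}

The equivalence of (i) and (ii) in Theorem \ref{thm:Levy}, and its analytic version, are proved exactly as in Subsection \ref{sub:pf1}, with case (a) of Lemma \ref{lem:nec} in place of case (b). It remains to treat (iii). We will use that
\begin{equation}\label{eq:sandwich}
\P(T_a^+>x)\le\P(\overline X(x)\le a)\le\P(T_a^+\ge x).
\end{equation}
Thus the first two functions coincide on any open interval where one of them is continuous.

\subsection{Proof of Theorem \ref{thm:Levy}: (iii) implies (i)}
Let $u_x$ and $v_x$ be the laws of $\overline X(x)$ and $\underline X(x)$. By \eqref{eq:sandwich}, applied to $X$ and $-X$, their distribution functions are uniformly smooth in $x$. Here we use that uniform derivative bounds survive pointwise limits. Inverting the Laplace transform in the Wiener--Hopf factorization gives, for almost every $x$,
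\[
\int_0^xG(s,t)\,ds=\int_0^x(u_s*v_{x-s})((-\infty,t])\,ds .
\]
Choose a smooth $\zeta$ that vanishes on $[2/3,\infty)$ and satisfies $\zeta(y)+\zeta(1-y)=1$. The right side equals
\[
\int_0^\infty\zeta(s/x)\,\big(u_s*v_{x-s}+v_s*u_{x-s}\big)((-\infty,t])\,ds .
\]
In each convolution, one factor is a probability measure that does not depend on $x$. The other is taken at a time in $[x/3,x]$. We may therefore differentiate under the integral any number of times, with bounds uniform in $t$. So the functions $G(\cdot,t)$ agree almost everywhere with a uniformly smooth family. Lemma \ref{lem:nec}(a) now gives \eqref{Ci}, as in Subsection \ref{sub:pf1}.\qed

\subsection{Proof of Theorem \ref{thm:Levy}: (i) implies (iii)}\label{sub:fp}
Condition \eqref{Ci} is preserved by linear changes of time and by $X\mapsto-X$. So it suffices to bound the derivatives of $\P(T_a^+>x)$ for $x\in(3/2,5/2)$. Fix an integer $N\ge1$. In this subsection, constants may depend on $N$ and on upper bounds for the numbers $\av{|\psi|^ke^{-\Psi/8}}$, $k\ge0$. They do not otherwise depend on $X$, and they do not depend on $a$.

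Let $(\ell_i,\xi_i)$ be the points of a Poisson process with intensity $\ell^{-1}e^{-\ell}d\ell\,\P(X(\ell)^+\in d\xi)$. Put $\Gamma=\sum_i\ell_i$ and $\Xi=\sum_i\xi_i$. By \eqref{eq:Spitzer} and Frullani's integral, $(\Gamma,\Xi)$ has the same Laplace transform as $(\mathbf e_1,\overline X(\mathbf e_1))$. With $\chi=\chi_1$ we therefore have
\begin{equation}\label{eq:target}
\int\chi(x)e^{i\tau x}e^{-x}\,\P(\overline X(x)\le a)\,dx=\E\big[\chi(\Gamma)e^{i\tau\Gamma};\,\Xi\le a\big].
\end{equation}
We show that this is $O(\tau^{-N/11})$ as $\tau\to+\infty$. Negative $\tau$ are handled by conjugation. Since $N$ is arbitrary, the claim then follows from Fourier inversion, monotonicity in $x$, and \eqref{eq:sandwich}.

Fix a smooth $\theta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. Independently, call each point \emph{short} with probability $\theta(\ell_i)$ and \emph{long} otherwise. Let $K<\infty$ be the number of long points, and let $(\Gamma',\Xi')$ be the sum of the short ones.

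\emph{Step 1: there is a long point.} Write $\one_{\{K\ge1\}}$ as the sum of $1/K$ over the long points. By Mecke's formula, the contribution of $\{K\ge1\}$ to \eqref{eq:target} is
\[
\E\bigg[\frac{e^{i\tau\Gamma}}{K+1}\int_0^\infty e^{i\tau\ell}\,\frac{(1-\theta(\ell))e^{-\ell}}\ell\,\chi(\Gamma+\ell)\,\P\big(X(\ell)^+\le v\big)\Big|_{v=a-\Xi}\,d\ell\bigg].
\]
The function multiplying $e^{i\tau\ell}$ is supported in $[1/4,3]$. By Theorem \ref{thm:ineq} it is smooth, with derivatives bounded uniformly in $\Gamma$ and $v$. So this contribution is $O(\tau^{-N})$.

The short points are independent of $K$. It therefore remains to bound $\|W_0\|_{\mathrm K}$, where
\[
W_s(du)=\E\big[\chi(\Gamma'+s)e^{i\tau\Gamma'};\,\Xi'\in du\big],\qquad0\le s\le1/2 .
\]

\emph{Step 2: good frequencies.} Put
\[
\lambda=4N\log\tau,\qquad B=\{b:|\psi(b)|>\tau/4,\ \Psi(b)<44\lambda\}.
\]
We have $\one_B\le(4/\tau)^ke^{44\lambda}|\psi|^ke^{-\Psi}$ for all $k$. Hence $\av{\one_B}=O(\tau^{-j})$ for every $j$. Call $b$ \emph{good} if $M\one_B(b)\le e^{-22\lambda}$. Let $\tau$ be so large that $2\av{\one_B}\le e^{-22\lambda}$. In particular $0$ is good.

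If $|b|\le R$, the averages of $\one_B$ over intervals centred at $b$ of radius at least $R$ are at most $2\av{\one_B}$. Intervals of smaller radius lie in $[-2R,2R]$. The weak type $(1,1)$ inequality for $M$ therefore gives
\begin{equation}\label{eq:bad}
|\{b\in[-R,R]:b\text{ is not good}\}|\le Ce^{22\lambda}\,|B\cap[-2R,2R]|\le CR\tau^{-N},\qquad R>0.
\end{equation}

\emph{Step 3: a bound in a rectangle.} We have $\E e^{q\Gamma'-ib\Xi'}=e^{\Phi(q,b)}$, where
\[
\Phi(q,b)=\int_0^\infty\big(e^{q\ell}\,\E e^{-ibX(\ell)^+}-1\big)\,\theta(\ell)e^{-\ell}\,\frac{d\ell}\ell
\]
is entire in $q$. Let $\mathcal Q=\{q:0\le\Re q\le\lambda,\ |\Im q-\tau|\le\tau/2\}$. We claim that
\begin{equation}\label{eq:rect}
\Re\Phi(q,b)\le C\log\lambda\qquad\text{for }q\in\mathcal Q\text{ and good }b .
\end{equation}
Insert the partition of unity $\sum_n\varphi_n(\ell)$. The terms with $2^n<1/\lambda$ contribute at most $\int_0^{2/\lambda}(e^{\lambda\ell}-1)\,d\ell/\ell\le C$ to the real part. The terms with $2^n>1$ vanish. There remain $O(\log\lambda)$ terms, with $h=2^n\in[1/\lambda,1]$.

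In each of these, discard the $-1$, which only increases the real part, and substitute $\ell=hx$. What is left is
\begin{equation}\label{eq:term}
e^{2\lambda h}\int w(x)\,\E e^{-ibX(hx)^+}dx,\qquad w(x)=\frac{\varphi(x)\theta(hx)e^{-hx}}x\,e^{qhx-2\lambda h}.
\end{equation}
The function $w$ is supported in $[1/2,2]$ and $|w|\le2$. We apply Proposition \ref{prop:key} to $w$ and the process $X(h\,\cdot)$, so that $F_j(\beta)=\int x^jw(x)e^{-xh\psi(\beta)}dx$. There are three cases.
\begin{itemize}
\item If $\Psi(\beta)\ge44\lambda$, then $|F_j(\beta)|\le Ce^{-22\lambda h}$.
\item If $|\psi(\beta)|\le\tau/4$, then $|q-\psi(\beta)|\ge\tau/4$. Integrating the factor $e^{xh(q-\psi(\beta))}$ by parts $88N+1$ times gives $|F_j(\beta)|\le C(\lambda/\tau)^{88N+1}\le Ce^{-22\lambda}$.
\item Otherwise $\beta\in B$, and $|F_j(\beta)|\le C$.
\end{itemize}
Consequently $\eta\le Ce^{-22\lambda h}$ at every good point, and in particular at $0$ and at $b$. For any random variable $Z$,
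\[
\E e^{-ibZ^+}=\P(Z\le0)+\E[e^{-ibZ};Z>0].
\]
So Proposition \ref{prop:key} bounds the integral in \eqref{eq:term} by $Ce^{-2\lambda h}$. Each remaining term is thus at most $C$, which proves \eqref{eq:rect}.

\emph{Step 4: the Fourier transform of $W_s$.} Let $\widetilde\chi_s(z)=\int\chi(x+s)e^{-zx}dx$. The function $\chi(\cdot+s)$ is supported in $[1/2,3]$. Hence
\[
|\widetilde\chi_s(z)|\le C_je^{-\Re z/2}(1+|z|)^{-j}\qquad\text{for }\Re z\ge0\text{ and all }j.
\]
By Fourier inversion,
\[
\widehat W_s(b)=\frac1{2\pi i}\int_{i\R}\widetilde\chi_s(q-i\tau)\,e^{\Phi(q,b)}\,dq .
\]
For good $b$, replace the left side of $\mathcal Q$ in this contour by its other three sides. On the rest of the imaginary axis $|e^\Phi|\le1$ and $|q-i\tau|\ge\tau/2$, so that part is $O(\tau^{-N})$. By \eqref{eq:rect}, the two horizontal sides contribute $O(\lambda^{C+1}\tau^{-2N})$. The right side contributes $O(\lambda^Ce^{-\lambda/2})=O(\lambda^C\tau^{-2N})$. Thus $|\widehat W_s(b)|\le C\tau^{-N}$ for good $b$. For the other $b$ we use $|\widehat W_s|\le1$ and \eqref{eq:bad}. Altogether,
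\begin{equation}\label{eq:Ws}
\sup_{0\le s\le1/2}\langle\widehat W_s\rangle\le C\tau^{-N}.
\end{equation}

\emph{Step 5: the distribution function of $W_0$.} Let $\Pi'$ be the intensity of the short points. Let $\mu'$ be its $\xi$-marginal on $(0,\infty)$, and put $\Psi'(b)=\int(1-\cos b\xi)\mu'(d\xi)$. Fix an integer $A\ge2$. If $\sup\Psi'>A$, choose $r>0$ with $\max_{[0,1/r]}\Psi'=A$. Otherwise take $r=0$.

By Lemma \ref{lem:psi}(1), the restriction $\nu$ of $\mu'$ to $(r,\infty)$ has mass at most $7A$. By the same lemma, the sum of the short $\xi_i\le r$ has variance at most $7Ar^2$. Let $S$ be this sum minus its mean. Then Lemma \ref{lem:core} applies to $Y=\Xi'-a$, with $x=1$ and the mean absorbed into $t$.

Apply Lemma \ref{lem:F}(3), the bound $e^{-\Psi'}\le(1+\Psi')^{-1}$, and Lemma \ref{lem:psi}(3) for the exponent $\Psi'$. They give $\P(0<Y\le r)\le CA^{-1/2}$. By Mecke's formula,
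\[
\E\big[\chi(\Gamma')e^{i\tau\Gamma'}J_n\varphi_n(Y)\big]=\int_{\{\xi\in E_n,\ \xi>r\}}e^{i\tau\ell}\int\varphi_n(u+\xi-a)\,W_\ell(du)\,\Pi'(d\ell,d\xi).
\]
Here $\ell\le1/2$. By Lemma \ref{lem:F}(2) and \eqref{eq:Ws}, this expression is at most $C\tau^{-N}\nu(E_n)$ in modulus. For the same reason the expectation without the factor $J_n$ is at most $C\tau^{-N}$. So \eqref{eq:core} yields
\[
|W_0((a,\infty))|\le C\big(A^{-1/2}+A^5\tau^{-N}\big).
\]
Also $|W_0(\R)|\le\langle\widehat W_0\rangle\le C\tau^{-N}$. Taking $A$ of order $\tau^{2N/11}$ gives $\|W_0\|_{\mathrm K}\le C\tau^{-N/11}$, as required.\qed

\subsection{Proof of Corollary \ref{cor:sector}}
We have $|\psi|\le(1+\kappa)\Psi$ and $(1+u/N)^N\le e^u$. Hence $\Lambda_N(x)\le(1+\kappa)N$ for all $x$, and Theorem \ref{thm:ineq} gives the first bound.

The numbers $\av{|\psi|^ke^{-\Psi/8}}$ are bounded in terms of $k$ and $\kappa$. So Subsection \ref{sub:fp} gives the second bound at $x=2$. The hypothesis is invariant under linear changes of time, so the bound holds for every $x$.\qed

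\section{Examples and further discussion}\label{sec:ex}

\subsection{Analytic densities from subordinators without densities}
Let $\mathfrak b=0$ and suppose that $\sup_{y\le1}\mu((y,2y])<\infty$. Then
\[
\phi(\lambda)\le\mu((1/\lambda,\infty))+\lambda\int_{(0,1/\lambda]}y\,\mu(dy)=O(1+\mathcal K(\lambda)).
\]
By Corollary \ref{cor:size}(ii), the densities of $L(t)$ are uniformly analytic, however the jumps are placed. For $\mu=\sum_{n\ge0}\delta_{2^{-n}}$ the sequence $\Psi(2\pi2^n)$ is bounded. By the Riemann--Lebesgue lemma, $\sigma(x)$ then has no density for any $x$. Neither set of hypotheses in \cite{AST} covers this example.

\subsection{The averages cannot be replaced by suprema}
Let $\mathfrak b=0$ and $\mu=\sum_{n\ge1}n\,\delta_{y_n}$, with $y_n=2^{-n^2}$. For $1/y_n\le\lambda<1/y_{n+1}$ we have $\phi(\lambda)\le Cn^2$ and $\mathcal K(\lambda)\ge n-1$. So \eqref{Ci} holds.

For large $n$, choose a multiple $b_n$ of $2\pi/y_{n-1}$ with $n^{-1/2}\le b_ny_n\le2n^{-1/2}$. Then $\Psi(b_n)\le C$, while $\Im\psi(b_n)\ge\sqrt n/2$. Thus $|\psi|e^{-x\Psi}$ is unbounded for every $x$, and $x\mapsto P_x$ is nowhere differentiable in total variation. The densities of $L(t)$ are nevertheless uniformly smooth.

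\subsection{Unbounded densities without drift}
Let $A_1=2$, $A_{n+1}=\exp(A_n^2)$, $\mathfrak b=0$ and $\mu=\sum_nA_n\delta_{A_n^{-2}}$. At $\lambda_n=A_n^{3/2}$ we have
\[
H(\lambda_n)\le2A_{n-1}+2,\qquad\log\phi(\lambda_n)\ge\tfrac12A_{n-1}^2-1 .
\]
By Corollary \ref{cor:size}(i), \eqref{C0} fails. So the densities of Meerschaert and Scheffler need not have a version that is locally bounded on $(0,\infty)\times[0,\infty)$.

\subsection{The role of uniformity in the level}
The complete Bernstein function $\phi(\lambda)=\lambda/\log(1+\lambda)-1$ has a decreasing L\'evy density. As $\lambda\to\infty$, $H(\lambda)\asymp\phi(\lambda)-\lambda\phi'(\lambda)\sim\lambda/\log^2\lambda$. By Corollary \ref{cor:size}(iii), the densities are uniformly smooth but not uniformly analytic. For each fixed $t>0$, however, the series expansion of \cite{AST} shows that $f(\cdot,t)$ extends to an entire function. By Theorem \ref{thm:1}, the analytic bounds must therefore deteriorate as $t\downarrow0$.

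\end{document}
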